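# A short proof of the quadratic quantum advantage for a total function in one-way and simultaneous communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavinsky recently exhibited a total Boolean function on $n$ bits with quantum simultaneous-message complexity $O(\sqrt n)$ and randomised one-way complexity $\Omega(n)$. His classical lower bound rests on a moment estimate of order $\Theta(\sqrt n)$. We give a simpler proof, based on Parseval's identity and the fact that a real symmetric bilinear form vanishing on three distinct hyperplanes is zero. The proof also gives the explicit bound $n/8-O(\sqrt n)$.

## 1. Introduction

Alice receives $M\in\mathbb F_2^{d\times d}$ and Bob receives $u,z\in\mathbb F_2^d$, so the input length is $n=d^2+2d$. They must compute
$$F_d(M;u,z)=\mathbf 1\big[(M+M^{\mathsf T})u=z\ \text{ and }\ u^{\mathsf T}Mu=0\big].$$

Write $R^{\to},Q^{\to}$ for randomised and quantum one-way complexity from Alice to Bob. Write $R^{\parallel},Q^{\parallel}$ for the simultaneous-message (SMP) versions, in which each player sends one message to a referee. All protocols may use public randomness and must err with probability at most $1/3$ on every input. By default there is no prior entanglement. The superscript $\mathrm{ent}$ lets Alice and Bob share any entangled state, and $\mathrm{ent}(e)$ limits that state to $e$ qubits per player.

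**Theorem 1** (Gavinsky [1]).
$$Q^{\parallel}(F_d),\ Q^{\to}(F_d)\in\Theta(d)=\Theta(\sqrt n),\qquad R^{\to}(F_d),\ R^{\parallel}(F_d)\in\Theta(d^2)=\Theta(n),$$
$$R^{\parallel,\mathrm{ent}(2d)}(F_d)\in O(d),\qquad R^{\parallel,\mathrm{ent}}(F_d)\in\Omega(d).$$

### Previous work

Whether any total function has an asymptotic quantum one-way advantage was still listed as open in [2]. Quadratic classical lower bounds involving stabilizer states were known for a search problem [3] and for the memory needed to simulate stabilizer processes exactly [4]. Neither of these concerns computing a Boolean function with bounded error.

The hard part of Theorem 1 is $R^\to(F_d)\in\Omega(d^2)$. The only previous proof I know is the one in [1], which bounds the $p$-th moment of a decoder's correlation with the correct answer, for $p=\Theta(d)$. That proof bounds the moment by a sum over self-orthogonal codes of length $2p$. It then puts each generator matrix in a greedy normal form, proves a rank inequality, and interpolates between two estimates of each code's contribution. Optimising $p$ there gives $d^2/800-O(d)$.

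### What is new

We replace the whole moment argument by a direct proof of the following inequality.

**Theorem 2.** *Let $M$ be a uniformly random upper triangular matrix, let $u$ be uniform and independent of $M$, and let $z=(M+M^{\mathsf T})u$. Suppose a deterministic one-way protocol with $T$ possible messages computes $F_d$ with probability $(1+\delta)/2$ on this distribution. Then for every integer $1\le m\le d$,*
$$\delta\ \le\ 12\cdot 2^{\,m-d/2}+2T\cdot 2^{-m(m+1)/2}.$$

This gives $R^\to(F_d)\ge d^2/8-O(d)$. The proof needs no high moments, no enumeration of codes and no rank estimates. Its only estimate on random subspaces is the probability that one contains one or two given vectors.

Here is the idea. Bob's answers after a given message define a symmetric matrix $B$, and his advantage is $\langle\psi,B\psi\rangle$, where $\psi$ is the state Alice would send in the quantum protocol. We place $\psi$ in a random stabilizer code space $K$ of dimension slightly below $2^{d/2}$. By Parseval, $B$ typically almost vanishes on the hyperplane of $K$ orthogonal to $\psi$. If this happens for three such states in $K$, then $B$ almost vanishes on all of $K$. So one message can serve only two typical states in $K$, while $K$ contains $2^{\Omega(d^2)}$ of Alice's states.

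The function, the hard distribution and the protocols in Section 4 are Gavinsky's. Step 1 below is a matrix version of his initial Fourier expansion. The new ingredients are Lemma 4 and Steps 2 and 3.

## 2. Notation

A *form* is a function $f(x)=x^{\mathsf T}Mx$ on $\mathbb F_2^d$. Forms correspond bijectively to upper triangular matrices, so they make up an additive group $\mathcal F$ of size $2^{d(d+1)/2}$. The matrix $A_f=M+M^{\mathsf T}$ satisfies
$$f(x+u)=f(x)+f(u)+x\cdot A_fu,\qquad u\cdot A_fu=0. \tag{1}$$
In particular, it depends only on $f$. For $a\in\mathbb F_2^d$, write $f+a$ for the function $x\mapsto f(x)+a\cdot x$. This is a form because $x_i^2=x_i$, and $A_{f+a}=A_f$.

Put $N=2^d$, and let $(e_x)_{x\in\mathbb F_2^d}$ be the standard basis of $\mathbb R^N$. We use $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the Frobenius norm of a matrix. Define
$$\psi_f=N^{-1/2}\sum_x(-1)^{f(x)}e_x,\qquad P_{u,z}\,e_x=(-1)^{z\cdot x}e_{x+u}.$$
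For each $f$, the vectors $(\psi_{f+a})_{a\in\mathbb F_2^d}$ are an orthonormal basis. The signed permutation matrices $P_{u,z}$ are pairwise orthogonal in the Frobenius inner product, with $\|P_{u,z}\|^2=N$. If $u\cdot z=0$, then $P_{u,z}$ is symmetric and squares to $I$. By (1),
$$\langle\psi_f,P_{u,z}\psi_f\rangle=\mathbb E_x(-1)^{f(x+u)+f(x)+z\cdot x}=(-1)^{f(u)}\,\mathbf 1[z=A_fu]. \tag{2}$$

## 3. The classical lower bound

The first lemma is the familiar minimum-distance bound for second-order Reed–Muller codes.

**Lemma 3.** *Distinct forms $f,f'$ satisfy $|\langle\psi_f,\psi_{f'}\rangle|\le\frac12$.*

*Proof.* The inner product is $\mathbb E_x(-1)^{h(x)}$, where $h=f+f'\neq0$. If $A_h=0$, then $h$ is linear and this mean is $0$. Otherwise choose $u,v$ with $v\cdot A_hu=1$. By (1), the values of $h$ at $x,\ x+u,\ x+v,\ x+u+v$ sum to $1$ in $\mathbb F_2$. Hence the four corresponding signs sum to $\pm2$. Average over $x$. ∎

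**Lemma 4** (three hyperplanes). *Let $C$ be a symmetric operator on a Euclidean space. Let $\psi_1,\psi_2,\psi_3$ be unit vectors with $|\langle\psi_i,\psi_j\rangle|\le\frac12$ for $i\ne j$, and put $\Pi_i=I-\psi_i\psi_i^{\mathsf T}$. If $\|\Pi_iC\Pi_i\|\le\varepsilon$ for $i=1,2,3$, then $\langle\psi_1,C\psi_1\rangle\le8\varepsilon$.*

*Proof.* With $v=C\psi_1-\frac12\langle\psi_1,C\psi_1\rangle\psi_1$, we have
$$C-\Pi_1C\Pi_1=\psi_1v^{\mathsf T}+v\psi_1^{\mathsf T}.$$
Let $i\in\{2,3\}$ and multiply on the left and right by $\Pi_i$. The left side then has norm at most $2\varepsilon$. The right side becomes $xy^{\mathsf T}+yx^{\mathsf T}$, where $x=\Pi_i\psi_1$ and $y=\Pi_iv$. Since $|x|^2\ge\frac34$,
$$4\varepsilon^2\ \ge\ \|xy^{\mathsf T}+yx^{\mathsf T}\|^2=2|x|^2|y|^2+2\langle x,y\rangle^2\ \ge\ |y|^2 .$$
Thus $v$ is within distance $2\varepsilon$ of both lines $\mathbb R\psi_2$ and $\mathbb R\psi_3$. These lines meet at an angle of at least $60^\circ$, so a nonzero $v$ makes an angle of at least $30^\circ$ with one of them. Hence $|v|\le4\varepsilon$, and $\langle\psi_1,C\psi_1\rangle=2\langle\psi_1,v\rangle\le8\varepsilon$. ∎

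### Proof of Theorem 2

Regard Alice's input as a uniformly random form $f$. Let $g_f(u,z)\in\{\pm1\}$ be Bob's answer after the message Alice sends on $f$, with $+1$ meaning acceptance. On input $(u,A_fu)$ the correct answer is $(-1)^{f(u)}$. Therefore
$$\delta=\mathbb E_f\,\beta(f),\qquad\text{where}\quad \beta(f)=\mathbb E_u\big[g_f(u,A_fu)(-1)^{f(u)}\big]\le1 .$$

**Step 1: write Bob's answers as a matrix.** Define the symmetric matrix
$$B_f=\frac1N\sum_{u,z\,:\ u\cdot z=0}g_f(u,z)\,P_{u,z}.$$
It depends on $f$ only through Alice's message. Fix $f$, and let $c_{ab}=\langle\psi_{f+a},B_f\psi_{f+b}\rangle$ be the entries of $B_f$ in the basis $(\psi_{f+a})_a$. Applying (2) to $f+a$ gives
$$c_{aa}=\mathbb E_u\big[g_f(u,A_fu)(-1)^{f(u)}(-1)^{a\cdot u}\big].$$
In particular, $\beta(f)=\langle\psi_f,B_f\psi_f\rangle$. Moreover, the diagonal entries are the Fourier coefficients of a $\pm1$-valued function of $u$. Parseval's identity and the orthogonality of the $P_{u,z}$ give, respectively,
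$$\sum_a c_{aa}^2=1,\qquad \sum_{a,b}c_{ab}^2=\|B_f\|^2\le N. \tag{3}$$

**Step 2: a random submatrix is small.** Let $W$ be a uniformly random $m$-dimensional subspace of $\mathbb F_2^d$, and set
$$\varepsilon_W(f)=\Big(\sum_{a,b\in W\setminus\{0\}}c_{ab}^2\Big)^{1/2}.$$
Put $p=2^m/N$. A given nonzero vector lies in $W$ with probability $\frac{2^m-1}{N-1}\le p$. Over $\mathbb F_2$, any two distinct nonzero vectors are linearly independent. By symmetry, both lie in $W$ with probability $\frac{(2^m-1)(2^m-2)}{(N-1)(N-2)}\le p^2$. By Cauchy–Schwarz and (3), every $f$ satisfies
$$\mathbb E_W\,\varepsilon_W(f)\ \le\ \sqrt{p+p^2N}\ \le\ \sqrt2\cdot2^{\,m-d/2}. \tag{4}$$

**Step 3: group the forms.** Fix $W$ and a basis $w_1,\dots,w_m$ of it. The map $\pi(x)=(w_1\cdot x,\dots,w_m\cdot x)$ is onto $\mathbb F_2^m$. So the forms $q\circ\pi$, with $q$ a form on $\mathbb F_2^m$, make up a subgroup $\mathcal F_W\subseteq\mathcal F$ of size $2^{m(m+1)/2}$.

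Put two forms in the same *class* if they lie in the same coset of $\mathcal F_W$ and produce the same message. There are at most $T\,|\mathcal F|\,2^{-m(m+1)/2}$ classes.

All forms $f$ in a class share the matrix $B=B_f$. They also share the space
$$K=\operatorname{span}\{\psi_{f+a}:a\in W\}=\Big\{\sum_x(-1)^{f(x)}h(\pi(x))\,e_x\ :\ h\colon\mathbb F_2^m\to\mathbb R\Big\}.$$
Here the equality is Fourier expansion of $h$. The right side is unchanged when $q\circ\pi$ is added to $f$, since $(-1)^q$ can be absorbed into $h$.

Let $C\colon K\to K$ be $B$ followed by orthogonal projection onto $K$. This operator is symmetric. For each $f$ in the class, the vectors $\psi_{f+a}$ with $a\in W\setminus\{0\}$ are an orthonormal basis of the hyperplane of $K$ orthogonal to $\psi_f$. Writing $\Pi_f$ for the projection onto that hyperplane, we get
$$\varepsilon_W(f)=\|\Pi_fC\Pi_f\|,\qquad \beta(f)=\langle\psi_f,C\psi_f\rangle .$$

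From each class, set aside the two forms with the smallest values of $\varepsilon_W$, or the whole class if it has at most two members. This sets aside at most a $2T\,2^{-m(m+1)/2}$ fraction of $\mathcal F$. For any other form $f$, apply Lemmas 3 and 4 to $f$ and the two forms set aside from its class. This gives $\beta(f)\le8\,\varepsilon_W(f)$. Using $\beta\le1$ for the forms set aside, we obtain
$$\delta\ \le\ 8\,\mathbb E_f\,\varepsilon_W(f)+2T\,2^{-m(m+1)/2}.$$
Average over $W$, and apply (4) together with $8\sqrt2<12$. ∎

## 4. Proof of Theorem 1

Any SMP protocol gives a one-way protocol of no greater cost, with the same entanglement, because Bob can act as the referee. It therefore suffices to prove the lower bounds for one-way protocols and the upper bounds for SMP protocols.

**Classical bounds.** Sending both inputs shows that $R^\parallel(F_d)\le d^2+2d$.

Conversely, take a randomised one-way protocol of cost $c$, with $d\ge14$. Fix its randomness so that it succeeds with probability at least $2/3$ on the distribution of Theorem 2. Then $\delta\ge\frac13$ and $T\le2^{c+1}$. With $m=\lfloor d/2\rfloor-6$, Theorem 2 gives
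$$2^{\,c+2-m(m+1)/2}\ \ge\ \tfrac13-\tfrac{12}{64}\ >\ \tfrac18 .$$
Hence $c>m(m+1)/2-5=d^2/8-O(d)$.

**Quantum upper bound** (as in [1]). Let $f(x)=x^{\mathsf T}Mx$. Alice sends two copies of the $d$-qubit state $\psi_f$, and Bob sends $(u,z)$. If $u\cdot z=1$, then $z\ne A_fu$ by (1), and the referee rejects. Otherwise the referee measures the $\pm1$-valued observable $P_{u,z}$ on each copy and accepts exactly when both outcomes are $+1$.

By (2), each outcome has mean $1$ when $F_d=1$, and mean $0$ or $-1$ when $F_d=0$. So the error is at most $1/4$, and $Q^\parallel(F_d)\le4d$.

**Entanglement-assisted upper bound** (as in [1]). The players share $d$ EPR pairs, that is, the state $N^{-1/2}\sum_xe_x\otimes e_x$. Alice measures her half in the real orthonormal basis $(\psi_{f+a})_a$. On outcome $a$, Bob holds $\psi_{f+a}$. If $u\cdot z=0$, he measures $P_{u,z}$ and obtains a sign $s$. By (2) applied to $f+a$, the corrected sign $(-1)^{a\cdot u}s$ has mean $(-1)^{f(u)}\mathbf 1[z=A_fu]$.

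The players run this procedure twice independently. Alice sends her two outcomes, and Bob sends his signs together with $(u,z)$. The referee accepts exactly when $u\cdot z=0$ and both corrected signs are $+1$. The error is again at most $1/4$, so $R^{\parallel,\mathrm{ent}(2d)}(F_d)\le4d+2$.

**The $\Omega(d)$ bounds** (as in [1]). We have $F_d(\operatorname{diag}(b);u,0)=\mathbf 1[b\cdot u=0]$. Cleve, van Dam, Nielsen and Tapp [5] proved that computing the inner product modulo 2 of two $d$-bit strings with error at most $1/3$ requires $\Omega(d)$ qubits of communication, even with arbitrary prior entanglement. Hence $Q^\to(F_d)$, $Q^\parallel(F_d)$ and $R^{\parallel,\mathrm{ent}}(F_d)$ are all in $\Omega(d)$. ∎
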